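# On Severi Varieties and the Composition of Quadratic Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zak's classification of Severi varieties. A conic through two general points shows that a Severi variety is the closure of the graph of its second fundamental form. In coordinates attached to three general points, this form is a composition of quadratic forms, and Hurwitz's theorem gives the list. Along the way we prove Zak's theorem on linear normality and Landsberg's rank restriction theorem. Neither moving frames nor the connectedness theorem is used.

## §1. Introduction, Conventions

A smooth complex variety $X^n\subset\mathbb P^{n+a}$ can be projected isomorphically from a point exactly when that point lies on none of its secant or tangent lines. In the smallest codimension where this is possible, $X$ must be the projective plane over a composition algebra. In this paper we read off the multiplication of that algebra from three general points of $X$.

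Write $\sigma(X)$ for the *secant variety*, the closure of the union of the lines joining two points of $X$. The *secant defect* is $\delta=2n+1-\dim\sigma(X)$. **Throughout, $X$ is smooth, irreducible and not contained in a hyperplane, and $\sigma(X)\ne\mathbb P^{n+a}$.**

**Theorem 1.1 (Zak, linear normality)** ([Z]). *One has $a\ge\frac n2+2$.*

**Theorem 1.2 (Zak, Severi varieties)** ([LV], [Z]). *If $a=\frac n2+2$, then $X$ is projectively equivalent to one of the following:*

1. *the Veronese surface $\mathbb P^2\subset\mathbb P^5$;*
2. *the Segre variety $\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$;*
3. *the Grassmannian $G(2,6)\subset\mathbb P^{14}$;*
4. *the sixteen-dimensional variety $E_6/P\subset\mathbb P^{26}$.*

Landsberg [L] based new proofs of both theorems on the following property of the second fundamental form $II$. A quadric $P$ *annihilates* $v$ if $P(v,\cdot)=0$.

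**Theorem 1.3 (Rank restrictions)** ([L], 7.1). *Suppose that $\delta>0$ and that $\sigma(X)$ is a hypersurface. At a general point of $X$, let $r$ be the maximum rank of a quadric of $|II|$ annihilating a general tangent vector. Then $r\ge n-a+2$.*

Several proofs of (1.2) are known. Zak's is a detailed study of the entry loci and their intersections. Landsberg's determines $II$ using Clifford modules, and then uses moving frames to eliminate the invariants of orders three, four and five. Chaput [C1] starts from Zak's results that all entry loci are smooth quadrics and that $\sigma(X)$ is a cubic singular along $X$. He proves that $X$ is homogeneous and concludes with root systems, or in [C2] with the classification of simple Jordan algebras. Russo [R1] uses the deformation theory of lines and conics on varieties with quadratic entry loci. Nash [N1] obtains the four dimensions by $K$-theory, and [SVM] gives an axiomatic treatment.

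The proof below uses none of these tools and assumes none of Zak's results. Beyond dimension theory and generic smoothness, it quotes the trisecant lemma, the linearity of general Gauss fibers, and the usual matrix description of the four examples. We include the short proof of Hurwitz's theorem.

In §2 we bound contact loci and deduce (1.1). The bound and the deduction are Zak's; an elementary limit replaces the Fulton–Hansen theorem. In §3 we recall the four algebras. In §4 we prove (1.3), and in §5 we prove (1.2). The quadrics of (5.3), the fact that two of them meet, and the description of the examples by quadratic parametrizations are also due to Zak. What I have not found elsewhere is the direct passage from these quadrics to the parametrization (5.6), and from there to the composition law (5.9).

**Notation.** Write $\mathbb P^{n+a}=\mathbb PV$. We work with the affine cones $\hat X\subset\hat\sigma\subset V$, of dimensions $n+1$ and $2n+2-\delta$. For $0\ne x\in\hat X$, the tangent space to $\hat X$ at $x$ is $T_x\subset V$. It contains $x$, and it is the common kernel of the $dg_x$ for polynomials $g$ vanishing on $\hat X$. Open sets and closures are in the Zariski topology.

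## §2. Secant varieties and contact loci

The cone $\hat\sigma$ is the closure of $\hat X+\hat X$. It differs from $\hat X$ because $X$ is not linear. For $p\in V$ put
$$E_p=\{x\in\hat X\mid p-x\in\hat X\}.$$
This is the fiber of the addition map over $p$. The differential of addition at $(x,y)$ has image $T_x+T_y$, so generic smoothness gives Terracini's lemma in the following form. There is a dense open set $\Omega$ of smooth points of $\hat\sigma$, disjoint from $\hat X$, such that for $p\in\Omega$ the set $E_p$ is nonempty of pure dimension $\delta$, and
$$T_x+T_{p-x}=T_p\hat\sigma\qquad\text{for all }x\in E_p.\tag{2.1}$$
In particular $\dim(T_x\cap T_{p-x})=\delta$.

For a proper linear subspace $H\subset V$, define the *contact cone*
$$\Gamma_H=\{0\}\cup\{x\in\hat X\setminus 0\mid T_x\subset H\}.$$
It lies in $H$, and it is closed because $X$ is smooth.

For $p\in\Omega$, let $Q_p$ be the closure of $\mathbb C\cdot E_p$. The closed set $E_p$ misses $0$, so it meets each line through $0$ in a finite set. Together with (2.1), this gives:
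$$Q_p\text{ has pure dimension }\delta+1,\quad\text{and}\quad Q_p\subset\Gamma_H\ \text{ for }H=T_p\hat\sigma.\tag{2.2}$$

**Lemma 2.3.** *Let $Y\subset\hat X$ be a closed cone and let $p\in V$. If $Y\cap E_p$ is infinite, then $p\in T_y$ for some nonzero $y\in Y$.*

*Proof.* An infinite complex affine algebraic set is unbounded. So we may choose $y_k\in Y\cap E_p$ such that $t_k=1/\|y_k\|$ tends to $0$ and $t_ky_k$ tends to a unit vector $y\in Y$. Both $t_ky_k$ and $t_ky_k-t_kp$ lie in $\hat X$. For any polynomial $g$ vanishing on $\hat X$,
$$0=\frac{g(t_ky_k)-g(t_ky_k-t_kp)}{t_k}\longrightarrow dg_y(p).\qquad\square$$

**Corollary 2.4.** *For every proper linear subspace $H\subset V$, the addition map $\Gamma_H\times(\hat X\setminus H)\to\hat\sigma$ has finite fibers. In particular $\dim\Gamma_H\le n+1-\delta$.*

*Proof.* A point $p$ of the image is not in $H$, so it lies in no $T_y$ with $0\neq y\in\Gamma_H$. By (2.3), $\Gamma_H\cap E_p$ is finite. Since $\hat X\not\subset H$, we get $\dim\Gamma_H+n+1\le 2n+2-\delta$. $\square$

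*Proof of (1.1).* By (2.2) and (2.4), $\delta+1\le n+1-\delta$. Also $2n+1-\delta\le n+a-1$, because $\sigma(X)\neq\mathbb PV$. Hence
$$a\ \ge\ n+2-\delta\ \ge\ \tfrac n2+2.\qquad\square\tag{2.5}$$

## §3. The Severi varieties

Let $\mathbb A$ be the complexification of one of the real algebras $\mathbb R,\mathbb C,\mathbb H,\mathbb O$, with its quadratic form $q(u)=u\bar u$. Put
$$X_{\mathbb A}=\overline{\{[\,1,\ u,\ v,\ q(u),\ q(v),\ uv\,]\mid u,v\in\mathbb A\}}.\tag{3.1}$$
These coordinates are the independent entries of the rank one Hermitian matrix
$$\begin{pmatrix}1&\bar u&v\\ u&q(u)&uv\\ \bar v&\overline{uv}&q(v)\end{pmatrix}.$$
Thus the $X_{\mathbb A}$ are, in order, the standard models of the four varieties in (1.2); see [LV] or [Z].

**Theorem 3.2 (Hurwitz).** *Let $A,B,C$ be complex vector spaces of the same positive dimension, with nondegenerate quadratic forms $q_A,q_B,q_C$. Let $m:A\times B\to C$ be bilinear, with $q_C(m(u,v))=q_A(u)q_B(v)$. Then $A,B,C$ can be identified isometrically with one of the four algebras $\mathbb A$ so that $m$ becomes multiplication.*

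We recall the standard doubling argument (cf. [SV], Chapter 1).

*Proof.* Choose $u_0,v_0$ with $q_A(u_0)=q_B(v_0)=1$. The maps $m(\cdot,v_0)$ and $m(u_0,\cdot)$ preserve the forms, so they are isomorphisms. Use them to identify $A$ and $B$ with $C$. Then $m$ is a product on $C$ with unit $1=m(u_0,v_0)$, and $q=q_C$ is multiplicative. Writing $q(u)=\langle u,u\rangle$ and polarizing,
$$\langle uv,u'v'\rangle+\langle uv',u'v\rangle=2\langle u,u'\rangle\langle v,v'\rangle.\tag{3.3}$$
Put $\bar u=2\langle u,1\rangle-u$. Taking $u'=1$ or $v'=1$ shows that left and right multiplication by $u$ have as adjoints left and right multiplication by $\bar u$. So (3.3) gives
$$\bar u(u'v)+\bar u'(uv)=2\langle u,u'\rangle v=(vu)\bar u'+(vu')\bar u.\tag{3.4}$$

Suppose $D\subsetneq C$ is a subalgebra containing $1$ and isometrically isomorphic to one of the four algebras. Choose $i\perp D$ with $q(i)=1$. Then $Di\perp D$ by adjointness. For $b,c\in D$, (3.4) gives $b(iv)=i(\bar bv)$, hence $bi=i\bar b$, and then
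$$b(ci)=(cb)i,\qquad (bi)c=(b\bar c)i,\qquad (bi)(ci)=-\bar cb.$$
So $D\oplus Di$ is the Cayley–Dickson double of $D$.

For $b,c,d,e\in D$, take $(u,v,u',v')=(b,ci,di,e)$ in (3.3). This gives $\langle(cb)e,d\rangle=\langle c(be),d\rangle$, so $D$ is associative. Hence $D$ is not the octonions, and its double is the next algebra on the list. Starting from $D=\mathbb C1$, we reach $C$ in at most three steps. $\square$

## §4. Second fundamental forms and rank restrictions

In this section $\sigma(X)$ is a hypersurface, so $\delta=n-a+2$. Fix a general $z\in\hat X$, and let $\pi:V\to N=V/T_z$ be the projection. Let $\hat Z$ be the closure of $\pi(\hat X)$. Its projectivization $Z\subset\mathbb PN$ is the *tangential projection* of $X$. The dual variety of $Z$ is denoted $Z^*$.

Let $\phi$ be a local parametrization of $\hat X$ by $T_z$, with $\phi(0)=z$ and $d\phi_0$ the inclusion. The second fundamental form is $II=\frac12\pi\circ d^2\phi_0:S^2T_z\to N$. Equivalently,
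$$II(u,u)=\pi(s)\quad\text{for every arc } c(t)=z+tu+t^2s+\cdots\ \text{ in }\hat X.\tag{4.1}$$
Since $\pi(s)=\lim_{t\to0}\pi(c(t))/t^2$, we have
$$II(u,u)\in\hat Z\quad\text{for all }u\in T_z.\tag{4.2}$$
The quadrics of $|II|$ are the forms $h\circ II$ with $h\in N^*$. They all annihilate $z$, so their ranks are the same on $T_z$ as on $T_z/\mathbb Cz\cong T_{[z]}X$.

**Proposition 4.3.** *$Z$ is an irreducible hypersurface, it is not a hyperplane, and $\dim Z^*\ge\delta$.*

*Proof.* For general $w\in\hat X$, the tangent space to $\hat Z$ at $\pi(w)$ is $(T_z+T_w)/T_z$. By (2.1) this is a hyperplane, so $Z$ is a hypersurface. It is irreducible and spans $\mathbb PN$ because $X$ is irreducible and spans $\mathbb PV$.

The rational map $w\mapsto (T_z+T_w)/T_z$ from $\hat X$ to $Z^*$ has its fiber over $H/T_z$ inside $\Gamma_H$. By (2.4), $\dim Z^*\ge(n+1)-(n+1-\delta)=\delta$. $\square$

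*Proof of (1.3).* As $\delta>0$, (2.3) with $Y=\hat X$ shows that the tangent spaces of $\hat X$ cover $\Omega$. They lie in $\hat\sigma$, so the map from the tangent bundle of $\hat X\setminus0$ to $V$ has generic rank $\dim V-1$. Locally this map is $(\theta,v)\mapsto d\phi_\theta(v)$, and its differential at $(0,v)$ has image $\pi^{-1}(II(v,T_z))$. Thus for general $v\in T_z$,
$$II(v,T_z)=\ker h_v$$
for some nonzero $h_v\in N^*$, which we may choose locally holomorphically in $v$. Up to scale, $P_v=h_v\circ II$ is the only quadric of the system annihilating $v$. So $r=\operatorname{rank}P_v$.

By (4.2), the map $v\mapsto II(v,v)$ takes values in the hypersurface $\hat Z$. Its differential has image $\ker h_v$, so it dominates $\hat Z$, and $v\mapsto[h_v]$ dominates $Z^*$. Differentiate $h_v(II(v,\cdot))=0$ in a direction $u$:
$$\dot h\,(II(v,\cdot))=-P_v(u,\cdot).$$
The left side vanishes exactly when $\dot h\in\mathbb Ch_v$. So the differential of $v\mapsto[h_v]$ has the same kernel as $P_v$. By (4.3), $r=\dim Z^*\ge\delta=n-a+2$. $\square$

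The general Gauss fiber of $Z$ therefore has dimension $f=a-2-r$. This recovers the refinement $a\ge\frac n2+2+\frac f2$ of ([L], 7.3).

The ingredients of this section are known. That $II$ dominates $Z$ goes back to Scorza (see [R1], 2.3). The relation between $P_v$ and the Gauss map of $Z$ is in ([L], §§6–7). A bound equivalent to (4.3) is contained in ([R2], 5.4.1); see also ([N2], §3). Only (4.1)–(4.3) are needed below.

## §5. Zak's theorem on Severi varieties

We use two classical facts.

**(5.1) Linearity of Gauss fibers** ([GH], §2; [Z], Chapter I). *Let $p$ be a general point of an irreducible closed cone $Y\subset V$. The closure of the set of smooth points of $Y$ with tangent space $T_pY$ is a linear subspace.*

**(5.2) Trisecant lemma** ([ACGH], III §1, applied to a general curve section). *If an irreducible projective variety has codimension at least two in its span, then the line through two general points of it meets it nowhere else.*

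Now assume $a=\frac n2+2$. Equality holds throughout (2.5), so $\sigma(X)$ is a hypersurface and
$$n=2\delta>0,\qquad\dim V=3\delta+3,\qquad\dim\Gamma_H\le\delta+1\ \text{ for all }H\subsetneq V.$$

Fix a dense open set of pairs $(x,y)\in\hat X\times\hat X$, symmetric in $x$ and $y$, on which:

- $x+y\in\Omega$, and (5.1) holds for $\hat\sigma$ at $x+y$;
- $x\notin T_y$ and $y\notin T_x$;
- the line through $[x]$ and $[y]$ meets $X$ nowhere else.

We call these pairs *good*.

**Lemma 5.3.** *For a good pair $(x,y)$, the cone $Q_{x+y}$ is a quadric hypersurface in the $(\delta+2)$-dimensional space $\Sigma_{xy}=\mathbb Cx\oplus\mathbb Cy\oplus(T_x\cap T_y)$. More precisely, there is a quadratic form $q_{xy}$ on $T_x\cap T_y$ such that*
$$Q_{x+y}=\{\xi x+\eta y+c\mid \xi\eta=q_{xy}(c)\}.\tag{5.4}$$
*If $\perp$ denotes orthogonality in $\Sigma_{xy}$ for the form $\xi\eta-q_{xy}(c)$, then*
$$e^\perp\subset T_e\quad\text{for all nonzero }e\in Q_{x+y}.\tag{5.5}$$

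*Proof.* Put $p=x+y$ and $H=T_p\hat\sigma$. Let $\Sigma$ be the linear space through $p$ given by (5.1). By (2.1), the addition map $\Gamma_H\times\Gamma_H\to V$ has the whole $\delta$-dimensional set $E_{p'}$ as its fiber over each $p'\in\Sigma\cap\Omega$. So $\dim\Sigma+\delta\le2(\delta+1)$, that is, $\dim\Sigma\le\delta+2$. (This count appears in [CC], §3.)

Let $e\in E_p$. A general linear combination of $e$ and $p-e$ lies in $\Omega$, and the tangent space there is $H$ by (2.1). So it lies in $\Sigma$. Hence $e\in\Sigma$, and $Q_p\subset\Sigma$. Now $Q_p$ has pure dimension $\delta+1$ and does not contain $p$. Therefore $\dim\Sigma=\delta+2$, and $Q_p$ is a hypersurface in $\Sigma$.

Let $g$ be its reduced equation. Every polynomial vanishing on $\hat X$ restricts on $\Sigma$ to a multiple of $g$. So $\ker dg_e\subset T_e$ for all nonzero $e\in Q_p$. The only zeros of the binary form $g|_{\mathbb Cx+\mathbb Cy}$ are $[x]$ and $[y]$. They are simple, because $y\notin T_x$ and $x\notin T_y$. Thus $g$ is quadratic, and we may scale it so that $g(\xi x+\eta y)=\xi\eta$.

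Since $\ker dg_e=e^\perp$, we obtain (5.5). Finally, $x^\perp\cap y^\perp$ is a complement to $\mathbb Cx\oplus\mathbb Cy$ in $\Sigma$. It lies in $T_x\cap T_y$, and both have dimension $\delta$, so they are equal. This gives (5.4). $\square$

**Proposition 5.6.** *Let $(x,y)$ be a good pair, and put $H=T_x+T_y$, $\Sigma=\Sigma_{xy}$, $Q=Q_{x+y}$. For general $z\in\hat X$ we have $V=T_z\oplus\Sigma$. Identifying $N=V/T_z$ with $\Sigma$, we have $\hat Z=Q$ and*
$$X=\overline{\{[\,z+u+II(u,u)\,]\mid u\in T_z\cap H\}}.\tag{5.7}$$
*Moreover, $q_{xy}$ is nondegenerate.*

*Proof.* By (2.2) and (2.4), the constructible set $Q+(\hat X\setminus H)$ has dimension $(\delta+1)+(2\delta+1)=\dim\hat\sigma$. So it contains a dense open subset of $\hat\sigma$. Take $z$ general in $\hat X$, and then $w$ general in $\hat X$. Then $(z,w)$ is good, $z,w\notin H$, and $z+w\in Q+\hat X$. The last condition gives a vector
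$$e\in Q\cap E_{z+w}.$$
In particular $e$ is a nonzero point of both $Q$ and $Q_{z+w}$.

Work in $\Sigma_{zw}$, with the bilinear form $\langle\,,\rangle$ of the quadric $Q_{z+w}$. By (5.5),
$$z^\perp\subset T_z,\qquad e^\perp\subset T_e\subset H.$$
As $z\notin H$, the isotropic vectors $z$ and $e$ are not orthogonal. So $\Sigma_{zw}=\mathbb Cz\oplus(z^\perp\cap e^\perp)\oplus\mathbb Ce$. The last two summands lie in $H$ and $w$ does not, so we can write
$$w=\lambda(z+u+s),\qquad \lambda\ne0,\quad u\in z^\perp\cap e^\perp\subset T_z\cap H,\quad s\in\mathbb Ce\subset Q.\tag{5.8}$$
For $c(t)=z+tu+t^2s$ we have
$$\langle c(t),c(t)\rangle=t^2\big(\langle u,u\rangle+2\langle z,s\rangle\big).$$
This vanishes at $t=1$, hence for all $t$. So the arc $c(t)$ lies in $Q_{z+w}\subset\hat X$, and (4.1) gives $\pi(s)=II(u,u)$.

Now keep $z$ fixed and let $w$ vary. By (5.8), $\hat X\subset T_z+\Sigma$, so $V=T_z+\Sigma$. The sum is direct, because $(2\delta+1)+(\delta+2)=\dim V$. Thus $s=II(u,u)$, and (5.8) shows that $X$ is contained in the right side of (5.7). Both sides are irreducible of dimension $n$, so they are equal.

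Finally $\pi(w)=\lambda s\in Q$, so $\hat Z\subset Q$. By (4.3), $\hat Z$ is an irreducible hypersurface other than a hyperplane, so $\hat Z=Q$. The dual of an irreducible projective quadric of rank $k$ has dimension $k-2$. By (4.3) again, $Q$ has rank $\delta+2$, so $q_{xy}$ is nondegenerate. $\square$

*Proof of (1.2).* Keep the notation of (5.6). Since $z$ is general, the pairs $(x,z)$ and $(y,z)$ are also good. Put
$$A=T_x\cap T_z,\qquad B=T_y\cap T_z,\qquad C=T_x\cap T_y.$$
These spaces have dimension $\delta$. They carry the forms $q_A=q_{xz}$, $q_B=q_{yz}$ and $q_C=q_{xy}$, which are nondegenerate by (5.6) applied to each pair.

Both $A$ and $B$ lie in the $2\delta$-dimensional space $T_z\cap H$, and $A\cap B\subset T_z\cap\Sigma=0$. Hence
$$T_z\cap H=A\oplus B,\qquad V=\mathbb Cz\oplus A\oplus B\oplus\mathbb Cx\oplus\mathbb Cy\oplus C.$$
(In the examples this is the Peirce decomposition of the Jordan algebra of Hermitian matrices.)

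For $u\in A$, the arc $z+tu+t^2q_A(u)x$ lies in $Q_{x+z}\subset\hat X$ by (5.4). So $II(u,u)=q_A(u)x$. In the same way $II(v,v)=q_B(v)y$ for $v\in B$. Write
$$2\,II(u,v)=\xi(u,v)\,x+\eta(u,v)\,y+m(u,v),$$
where $\xi,\eta,m$ are bilinear on $A\times B$ and $m$ takes values in $C$. By (4.2), $II(u+v,u+v)$ lies in $\hat Z=Q$. By (5.4), this says
$$\big(q_A(u)+\xi(u,v)\big)\big(q_B(v)+\eta(u,v)\big)=q_C(m(u,v)).$$
The terms of bidegrees $(3,1)$ and $(1,3)$ in $(u,v)$ give $q_A\eta=0$ and $\xi q_B=0$. So $\xi=\eta=0$, and what remains is
$$q_A(u)\,q_B(v)=q_C(m(u,v)).\tag{5.9}$$

By (3.2) we may identify $A,B,C$ with one of the four algebras $\mathbb A$, so that the three forms become $q$ and $m(u,v)=uv$. In the above decomposition of $V$, (5.7) now reads
$$X=\overline{\{[\,1,\ u,\ v,\ q(u),\ q(v),\ uv\,]\mid u,v\in\mathbb A\}}=X_{\mathbb A}.\qquad\square$$
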